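# A short proof of Eskew's inconsistency theorem for generic large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskew, extending a theorem of Woodin, showed that a dense ideal on a successor cardinal $\kappa$ is incompatible with two kinds of saturated normal ideals on $[\lambda]^\kappa$. His proof uses Foreman's Duality Theorem and generic ultrapowers by ideals on $\lambda$. We prove the full theorem without these tools, replacing them by two short diagonal arguments.

## 1. Introduction

All ideals are proper, and an ideal on a regular uncountable cardinal $\theta$ contains the bounded subsets of $\theta$. Such an ideal is *normal* if it is $\theta$-complete and closed under diagonal unions. Normal ideals on a set $Z\subseteq\mathcal P(\lambda)$ are, as usual, also fine. We write $[\lambda]^\kappa=\{z\subseteq\lambda:\operatorname{ot}(z)=\kappa\}$.

An *$I$-antichain* is a family of $I$-positive sets whose pairwise intersections lie in $I$. The ideal $I$ is *$\theta$-saturated* if every $I$-antichain has size less than $\theta$. It is *$\theta$-dense* if there are positive sets $D_\xi$ $(\xi<\theta)$ such that every positive set contains some $D_\xi$ modulo $I$. A $\theta$-dense ideal is $\theta^+$-saturated.

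A forcing $\mathbb B$ has *uniform density $\lambda$* if, below every condition, the least size of a dense set is $\lambda$. For an ideal $I\in V$, let $\bar I$ be the ideal it generates in a generic extension. We say that $\mathbb B$ *preserves $\lambda^+$-saturated ideals on $\lambda$* if it forces $\bar I$ to be $\lambda^+$-saturated for every normal $\lambda^+$-saturated ideal $I$ on $\lambda$. Requiring this only for normal $I$ makes the following theorem as strong as possible.

**Theorem** (Eskew [3]). *Suppose $\kappa$ is a successor cardinal and there is a $\kappa$-complete, $\kappa$-dense ideal on $\kappa$. Then neither of the following holds.*

1. *There is a weakly inaccessible $\lambda>\kappa$ and a normal, $\kappa$-complete, $\lambda^+$-saturated ideal on $[\lambda]^\kappa$.*
2. *There is a successor cardinal $\lambda>\kappa$ and a normal, $\kappa$-complete, $\lambda$-saturated ideal on $[\lambda]^\kappa$ whose associated forcing has uniform density $\lambda$ and preserves $\lambda^+$-saturated ideals on $\lambda$.*

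### Previous work

Woodin proved, under CH, that an $\omega_1$-dense ideal on $\omega_1$ excludes a normal ideal on $[\omega_2]^{\omega_1}$ with quotient $\operatorname{Col}(\omega,{<}\omega_2)$. Foreman observed that $\omega_2$ can be replaced by an inaccessible cardinal; see [7].

The only proof of the full theorem that I know is Eskew's. He forces with the quotient $\mathbb B$ of the ideal on $[\lambda]^\kappa$, obtains a dense ideal $K$ on $\lambda$ in $V[G]$, and pulls $K$ back to an ideal $I\in V$.

- For (1), he compares two further generic ultrapowers: that of $V$ by $I$ and that of $V[G]$ by $K$.
- For (2), he takes the generic embedding $k$ given by $I$ and uses a form of Foreman's Duality Theorem [8] to obtain the forcing equivalence
$$\mathbb B*\mathcal P(\lambda)/\bar I\ \simeq\ \mathcal P(\lambda)/I*k(\mathbb B).$$
He then computes the densities of these iterations and of a quotient.

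The theorem is restated in [4]. A version of its key lemma for Cohen forcing is proved in [5], again by duality.

### What is new

We keep Eskew's passage to $V[G]$ and, for (2), his ideal $I$ and his use of Lemma 2 below. The contribution is to replace both of the steps just listed.

The main point is the proof of Proposition 5. It chooses one maximal antichain of $\mathbb B$ for each $\alpha<\lambda$, and these antichains name a partition of $\lambda$ none of whose pieces can be positive. For (1), we observe that the classical device of eventually different functions suffices (Proposition 4).

Neither proposition uses an ultrapower, an iteration or any form of duality. The argument also covers every limit cardinal $\lambda$ in (1), as in [4], and it does not use the $\kappa$-completeness of the ideal on $[\lambda]^\kappa$.

## 2. Standard preliminaries

The three facts in this section are also used in [3]. The first is textbook material [7, §2], and the appendix recalls its proof.

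**Fact 1.** *Let $J$ be an ideal on $Z$, let $G\subseteq\mathcal P(Z)/J$ be generic, and let $j:V\to V^Z/G$ be the ultrapower map.*

*(a) If $Z=\kappa$ and $J$ is $\kappa$-complete and $\kappa^+$-saturated, then the ultrapower is well-founded and $j$ has critical point $\kappa$.*

*(b) If $Z\subseteq\mathcal P(\lambda)$ and $J$ is normal and $\lambda^+$-saturated, then the ultrapower is well-founded, its transitive collapse $M$ is closed under $\lambda$-sequences from $V[G]$, and $[\mathrm{id}]=j[\lambda]$.*

**Lemma 2** (Baumgartner–Taylor–Wagon [2]). *Let $I\subseteq K$ be ideals on $\theta$, with $I$ $\theta^+$-saturated and $K$ normal. There is $E\in K$ such that $X\setminus E\in I$ for all $X\in K$.*

*Proof.* Take an $I$-antichain that is maximal among those contained in $K$. It has at most $\theta$ members. Their diagonal union $E$ lies in $K$ and contains each of them modulo a bounded set. If $X\in K$ and $X\setminus E\notin I$, then $X\setminus E$ could be added to the antichain. ∎

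**Lemma 3** (Solovay's normalization [9]; for density see [3]). *If $\kappa$ carries a $\kappa$-complete, $\kappa$-dense ideal, then it carries a normal one.*

*Proof.* Let $Q$ be a dense subset of the quotient forcing with $|Q|\le\kappa$, and let $k$ name the generic embedding. By Fact 1(a), the ideals
$$I_q=\{X\subseteq\kappa: q\Vdash\kappa\notin k(X)\}\quad(q\in Q),\qquad I=\bigcap_{q\in Q}I_q$$
are normal. If $X\notin I$, then $\kappa\setminus X\in I_q$ for some $q$. Two sets with the same $q$ have $I$-positive intersection, so $I$ is $\kappa^+$-saturated.

Apply Lemma 2 to $I\subseteq I_q$ to get $E_q\in I_q$. The set $\kappa\setminus E_q$ is $I$-positive, and it is contained in $X$ modulo $I$ whenever $\kappa\setminus X\in I_q$. So $I$ is $\kappa$-dense. ∎

## 3. The proof

**Proposition 4.** *Let $\lambda$ be an uncountable limit cardinal, and let $V[G]$ be an extension preserving $\lambda^+$ in which $\lambda=\mu^+$. Then in $V[G]$ no $\lambda$-complete ideal on $\lambda$ is $\lambda^+$-saturated.*

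*Proof.* In $V$, define functions $f_\xi\in\prod_{\alpha<\lambda}\alpha^+$ by recursion on $\xi<\lambda^+$, starting with $f_0=0$. At stage $\xi>0$, list the earlier functions as $\langle g_\beta:\beta<\lambda\rangle$, allowing repetitions, and choose
$$f_\xi(\alpha)\in\alpha^+\setminus\{g_\beta(\alpha):\beta<\alpha\}.$$
Any two of these functions agree only on a bounded set.

In $V[G]$, let $K$ be a $\lambda$-complete ideal on $\lambda$. For each $\alpha<\lambda$ we have $(\alpha^+)^V<\lambda$, so we may choose an injection $e_\alpha:(\alpha^+)^V\to\mu$. By completeness, each map $\alpha\mapsto e_\alpha(f_\xi(\alpha))$ is constant on a $K$-positive set $X_\xi$. The constant is the same for $\lambda^+$ many $\xi$. The corresponding sets $X_\xi$ have pairwise bounded intersections, so they form a $K$-antichain. ∎

**Proposition 5.** *Let $\lambda=\eta^+$, and let $\mathbb B$ be a $\lambda$-c.c. complete Boolean algebra of uniform density $\lambda$. Suppose $\mathbb B$ forces that $\dot K$ is a normal $\lambda$-dense ideal on $\lambda$. Then*
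$$I=\{X\subseteq\lambda:\ \Vdash\check X\in\dot K\}$$
*is a normal $\lambda^+$-saturated ideal, and $\mathbb B$ forces that $\bar I$ is not $\lambda^+$-saturated.*

*Proof.* Fix a dense set $\{b_\beta:\beta<\lambda\}$ of nonzero elements of $\mathbb B$. The ideal $I$ is normal because $\dot K$ is forced to be normal. Each $I$-positive set is forced to be $\dot K$-positive by some $b_\beta$. Given an $I$-antichain of size $\lambda^+$, a single $b_\beta$ would do this for $\lambda^+$ of its members, contradicting the saturation of $\dot K$. So $I$ is $\lambda^+$-saturated.

Suppose that $\bar I$ is $\lambda^+$-saturated in some generic extension $V[G]$. There, apply Lemma 2 to $\bar I\subseteq K$ to get $E\in K$. Let $\langle D_\xi:\xi<\lambda\rangle$ witness that $K$ is $\lambda$-dense. We may take each $D_\xi$ disjoint from $E$, so that $D_\xi\setminus C\in K$ implies $D_\xi\setminus C\in\bar I$. Hence:

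$$\text{every $K$-positive set contains $D_\xi\setminus N$ for some $\xi<\lambda$ and $N\in I$.}\tag{$*$}$$

Now we diagonalize in $V$. Fix a sequence of names $\langle\dot D_\xi:\xi<\lambda\rangle$ for the sets $D_\xi$. For $\alpha<\lambda$, put
$$S_\alpha=\bigl\{\,b_\beta\wedge\|\alpha\in\dot D_\xi\|:\ \beta,\xi<\alpha\,\bigr\}\setminus\{0\}.$$
Since $|S_\alpha|<\lambda$, the set $S_\alpha$ is not dense below any condition. In other words, the conditions that lie above no member of $S_\alpha$ are dense. Choose a maximal antichain of such conditions. By the $\lambda$-c.c., we can list it as $\langle w_{\alpha,\gamma}:\gamma<\eta\rangle$, padding with zeros if necessary. Define names $\dot C_\gamma$ for subsets of $\lambda$ by
$$\|\alpha\in\dot C_\gamma\|=w_{\alpha,\gamma}.$$

In $V[G]$, the sets $C_\gamma$ $(\gamma<\eta)$ partition $\lambda$, so some $C_\gamma$ is $K$-positive. By $(*)$, there are $\xi<\lambda$, $N\in I$ and $b_\beta\in G$ such that
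$$b_\beta\Vdash\dot D_\xi\setminus\check N\subseteq\dot C_\gamma.$$
The set $D_\xi\setminus N$ is $K$-positive, so it has an element $\alpha>\beta,\xi$. Then
$$0<b_\beta\wedge\|\alpha\in\dot D_\xi\|\le w_{\alpha,\gamma},$$
where the first inequality holds because the meet belongs to $G$. Thus $w_{\alpha,\gamma}$ lies above a member of $S_\alpha$, a contradiction. ∎

**Proof of the Theorem.** By Lemma 3, fix a normal $\kappa$-dense ideal $I_0$ on $\kappa$. Let $\lambda>\kappa$ be a cardinal and let $J$ be a normal $\lambda^+$-saturated ideal on $[\lambda]^\kappa$. Let $\mathbb B$ be the completion of $\mathcal P([\lambda]^\kappa)/J$.

For any generic $G\subseteq\mathbb B$, take $j:V\to M$ as in Fact 1(b). By Łoś's theorem,
$$j(\kappa)=\operatorname{ot}([\mathrm{id}])=\operatorname{ot}(j[\lambda])=\lambda.$$
So $M$ satisfies that $\lambda$ is a successor cardinal and that $j(I_0)$ is a normal $\lambda$-dense ideal on $\lambda$. Both statements hold in $V[G]$, because $M$ is closed under $\lambda$-sequences.

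Since $\mathbb B$ preserves $\lambda^+$, Proposition 4 shows that $\lambda$ is not a limit cardinal in $V$. This refutes (1). If $\mathbb B$ is also $\lambda$-c.c. and has uniform density $\lambda$, then Proposition 5 gives a normal $\lambda^+$-saturated ideal on $\lambda$ whose saturation $\mathbb B$ destroys. This refutes (2). ∎

## 4. A remark on the preservation hypothesis

The body of [3] and the restatement in [4] express the preservation hypothesis in (2) differently. They assume that $\mathbb B$ is *$\lambda$-absolutely $\lambda$-c.c.*: for every normal $\lambda^+$-saturated ideal $I$ on $\lambda$, with generic embedding $k$, the algebra $\mathcal P(\lambda)/I$ forces that $k(\mathbb B)$ is $k(\lambda)$-c.c.

For a successor cardinal $\lambda$ and a $\lambda$-c.c. algebra $\mathbb B$, this implies our hypothesis. The implication is well known (compare [1]). We give a direct proof, so that this formulation also needs no duality.

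Suppose $p$ forces that $\langle\dot X_\nu:\nu<\lambda^+\rangle$ is an $\bar I$-antichain. Put
$$f_\nu(\alpha)=p\wedge\|\alpha\in\dot X_\nu\|,\qquad T_\nu=\{\alpha:f_\nu(\alpha)\ne0\}.$$
Each $T_\nu$ is $I$-positive, since $p\Vdash\dot X_\nu\subseteq\check T_\nu$. For $\nu\neq\nu'$, the $\lambda$-c.c. and the completeness of $I$ give a single $N\in I$ with $p\Vdash\dot X_\nu\cap\dot X_{\nu'}\subseteq\check N$. So $f_\nu\wedge f_{\nu'}$ vanishes outside $N$.

Some generic $U\subseteq\mathcal P(\lambda)/I$ contains $T_\nu$ for $\lambda^+$ many $\nu$. Otherwise, by the $\lambda^+$-c.c., these indices would be forced to lie below a fixed $\delta<\lambda^+$, although $T_\delta$ is positive. For such a $U$, the corresponding elements $[f_\nu]_U$ form an antichain of size $\lambda^+$ in $k(\mathbb B)$.

Finally, write $\lambda=\eta^+$. Then $k(\lambda)$ is the successor of $\eta$ in the ultrapower, and $\lambda^+$ remains a cardinal, so $k(\lambda)\le\lambda^+$. Hence $k(\mathbb B)$ is not $k(\lambda)$-c.c.

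## Appendix: proof of Fact 1

These are the standard arguments; see [6, Chapter 22] and [7, §2].

**(b)** By normality and genericity, any $g\in V$ with $g(z)\in z$ for $G$-almost all $z$ is constant on a set in $G$. Together with fineness, this shows that the members of $[\mathrm{id}]$ are exactly the $j(\xi)$ for $\xi<\lambda$.

Let $\tau$ name an element of the ultrapower. Choose a maximal antichain $\langle A_\xi:\xi<\delta\rangle$, with $\delta\le\lambda$, and functions $g_\xi\in V$ such that $A_\xi\Vdash\tau=[g_\xi]$. Let $r(z)$ be the least $\xi\in z\cap\delta$ with $z\in A_\xi$. Put $f(z)=g_{r(z)}(z)$, or $f(z)=0$ if $r(z)$ is undefined. For any generic $G$, the function $r$ is defined almost everywhere, so it has a constant value $\xi$ on a set in $G$. Then $A_\xi\in G$ and $\tau^G=[f]$.

It follows that every $\lambda$-sequence in $V[G]$ of elements of the ultrapower has the form $\langle[f_\xi]:\xi<\lambda\rangle$ with $\langle f_\xi:\xi<\lambda\rangle\in V$. As in the first paragraph, the function $z\mapsto\{f_\xi(z):\xi\in z\}$ represents an element whose members are exactly the $[f_\xi]$. Since the ultrapower satisfies Foundation, it therefore has no infinite descending sequence. Its collapse $M$ contains each of its subsets of size at most $\lambda$ in $V[G]$, and so is closed under $\lambda$-sequences.

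**(a)** An antichain has size at most $\kappa$, so by $\kappa$-completeness its members can be made pairwise disjoint. Gluing functions shows again that every name for an element of the ultrapower is represented by one function in $V$.

A descending sequence in the ultrapower would thus give $\langle f_n:n<\omega\rangle\in V$ with $\{\alpha:f_{n+1}(\alpha)\in f_n(\alpha)\}\in G$ for every $n$. By genericity, $G$ is closed under intersections of sequences in $V$ of length less than $\kappa$. So these sets have a common point, contradicting Foundation. The same closure gives $j(\alpha)=\alpha$ for $\alpha<\kappa$, and we have $\kappa\le[\mathrm{id}]<j(\kappa)$. ∎
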